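\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\oo}{\omega_1}
\newcommand{\acal}{\mathcal A}
\newcommand{\ccal}{\mathcal C}
\newcommand{\fcal}{\mathcal F}
\newcommand{\hcal}{\mathcal H}
\newcommand{\wcal}{\mathcal W}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Intersection properties of open sets: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff space is $P_n$ if any $n$ of its uncountable open sets have a
common point, and $P_{<\omega}$ if this holds for all $n$. We give short,
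self-contained proofs of the results of Juh\'asz, Nagy, Soukup and
Szentmikl\'ossy that (i) a 0-dimensional $P_{<\omega}$ space can have size
$2^\omega$, (ii) a compact one can have size $\oo$, (iii) ZFC does not decide
whether a $\Psi$-like one can be uncountable, and (iv) the bound $\oo$ on the
size of first countable and of compact $P_2$ spaces is consistent with an
arbitrarily large continuum.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of the main results of \cite{JNSS}, which
concern the following properties. The study of $P_2$ spaces goes back to Hajnal
and Juh\'asz \cite{HJ}.

\begin{definition}
Let $X$ be a Hausdorff space. It is $P_n$ if any $n$ uncountable open subsets
of $X$ have a common point, and $P_{<\omega}$ if it is $P_n$ for every $n$. It
is \emph{strongly $P_2$} if any two uncountable open subsets have uncountably
many common points.
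\end{definition}

By induction on $n$, a strongly $P_2$ space is $P_{<\omega}$.

\begin{definition}
For an almost disjoint family $\acal\subseteq[\omega]^\omega$, let $X[\acal]$
be the space on $\omega\cup\acal$ in which each integer is isolated and the
basic neighborhoods of $A\in\acal$ are the sets $\{A\}\cup(A\setminus m)$,
$m<\omega$. Spaces of this form are called \emph{$\Psi$-like}.
\end{definition}

We collect the four results in one statement.

\begin{theorem}[\cite{JNSS}]\label{tm:main}
\leavevmode
\begin{enumerate}
\item[(i)] There is a 0-dimensional $P_{<\omega}$ space of size $2^\omega$.
\item[(ii)] There is a first countable, locally compact, scattered, strongly
$P_2$ space of size $\oo$. Its one-point compactification is a compact
$P_{<\omega}$ space of size $\oo$.
\item[(iii)] Under $\MA_{\oo}(\sigma\text{-linked})$ every $\Psi$-like $P_3$
space is countable. A $\Psi$-like $P_{<\omega}$ space of size $2^\omega$ is
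consistent with $2^\omega$ arbitrarily large.
\item[(iv)] It is consistent, with $2^\omega$ arbitrarily large, that all first
countable $P_2$ spaces and all compact $P_2$ spaces have size at most $\oo$.
\end{enumerate}
\end{theorem}

Section \ref{sc:zfc} treats (i) and (ii). For (i) we use the space of
\cite{HJ}, as does the first proof in \cite{JNSS}, but a direct choice of
points replaces Hajnal's set mapping theorem. For (ii) there are two proofs in
\cite{JNSS}. One, due to Shelah, uses morasses. The other builds a topology on
$\oo\times\omega$ level by level, in the manner of Juh\'asz and Weiss
\cite{JW}, so that each column is a copy of $\oo$. Its intersection property
comes from an additional diagonalization at every limit level, which makes each
new neighborhood meet almost all columns cofinally. We keep the levels and the
columns, and show that no diagonalization is needed. The successor step has to
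split the previous level into infinite pieces in any case, and it suffices to
do this with two fixed partitions of $\omega$ that cross each other. (An
earlier thin-tall space with a related Luzin-type property appears in
\cite{SW}.)

Section \ref{sc:psi} treats (iii). The argument from Martin's axiom rests on
the observation of \cite{JNSS} that two conditions forbid at most two of three
colors. We color the almost disjoint family in advance instead of generically.
One amalgamation then gives both $\sigma$-linkedness and all the dense sets.
The other half of (iii) already has a short proof in \cite{JNSS}, by Hechler's
forcing \cite{He}. We include that argument for completeness and claim no
improvement on it. An example of size $\oo$ also follows from the stick
principle \cite[Theorem 3.2]{RS}.

Section \ref{sc:cohen} treats (iv), where the saving is greatest. In
\cite{JNSS} this result is deduced from the principle $C(\omega_2)$, which is
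proved to hold in Cohen models in \cite{JSS}, by means of $\Delta$-systems of
countable sets and isomorphisms of names. Juh\'asz and Kunen \cite{JK} later
derived the relevant case from their principle SEP about elementary submodels.
We need none of these tools: we simply cover the space by $\oo$ countable open
sets. The property of Cohen forcing that we use, Lemma \ref{lm:cohen}, is well
known (see \cite[Lemma 3.2]{FG}), and we include its proof. It also lies behind
SEP and the weak Freese--Nation property \cite{FKS} in Cohen models. Besides
\cite{JK}, the closest earlier argument is that of Fuchino and Soukup
\cite[Section 6]{FS}, who use the latter property to exclude $\aleph_2$-Luzin
gaps.

The partition relation proved in \cite[Section 4]{JNSS} is not needed for
Theorem \ref{tm:main} and is not considered here. Our notation, and the
textbook facts about clubs and forcing that we use, are as in \cite{Ku}.
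``Almost all'' means ``all but finitely many''.

\section{$P_{<\omega}$ spaces in ZFC}\label{sc:zfc}

\begin{proposition}\label{pr:zero}
Some 0-dimensional $P_{<\omega}$ space has size $2^\omega$.
\end{proposition}

\begin{proof}
Let $C$ be the Cantor set and $\ccal$ the countable family of its clopen
subsets. In $X=C\cup\ccal$ declare the members of $\ccal$ isolated, and give
$x\in C$ the basic neighborhoods
\[
N(x,F)=\{x\}\cup\{c\in\ccal: x\in c,\ c\cap F=\emptyset\},
\qquad F\in[C\setminus\{x\}]^{<\omega}.
\]
Their intersection is $\{x\}$. They are closed, because $N(x,F)$ misses
$N(y,\{x\})$ for every $y\in C\setminus\{x\}$. So $X$ is 0-dimensional and
Hausdorff.

Let $U_0,\dots,U_{n-1}$ be uncountable open sets. For $x\in U_i\cap C$ fix
$F_i(x)$ with $N(x,F_i(x))\subseteq U_i$. Going up from $i=0$, choose countably
infinite sets $S_i\subseteq U_i\cap C$ that miss $F_j(x)$ for all $j<i$ and
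$x\in S_j$. Going down from $i=n-1$, choose
$x_i\in S_i\setminus\bigcup_{j>i}F_j(x_j)$. The finite sets $\{x_i:i<n\}$ and
$\bigcup_{j<n}F_j(x_j)$ are disjoint, so some $c\in\ccal$ contains the first
and misses the second. This $c$ belongs to every $U_i$.
\end{proof}

\begin{proposition}\label{pr:lc}
Some first countable, locally compact, scattered space of size $\oo$ is
strongly $P_2$, and so is its one-point compactification.
\end{proposition}

We first record the usual way of adding a level to a countable space.

\begin{lemma}\label{lm:level}
Let $Y$ be a countable, locally compact Hausdorff space, and let
$F_n\subseteq Y$ for $n<\omega$. Suppose that each point has a neighborhood
meeting $F_n$ for at most one $n$. Then $Y$ is an open subspace of a locally
compact Hausdorff space $Y\cup\{y_n:n<\omega\}$, where the $y_n$ are distinct
new points forming a discrete subspace, and each neighborhood of $y_n$ contains
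$F_n\setminus K$ for some compact $K\subseteq Y$.
\end{lemma}

\begin{proof}
Being countable and Tychonoff, $Y$ is 0-dimensional. So it is covered by a
sequence of compact open sets, each meeting at most one $F_n$. Subtracting from
each set its predecessors, we get a partition of the same kind. Let $Y_n$ be
the union of the pieces that meet $F_n$. Then $Y$ is the topological sum of the
$Y_n$ and the unused pieces. In this sum replace each $Y_n$ by its one-point
compactification $Y_n\cup\{y_n\}$, with $y_n$ isolated if $Y_n$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lc}]
Fix partitions $\{A_n:n<\omega\}$ and $\{B_n:n<\omega\}$ of $\omega$ such that
every $A_n\cap B_m$ is infinite. Let $D^\beta_n=A_n$ if $\beta$ is a limit
ordinal, and $D^\beta_n=B_n$ otherwise. Write $X_\alpha=\alpha\times\omega$ and
$L_\alpha=\{\alpha\}\times\omega$.

By recursion on $\alpha\le\oo$ we put a locally compact Hausdorff topology on
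$X_\alpha$, in which the earlier $X_\beta$ are open subspaces, the levels
$L_\beta$ are discrete, and for each $n$
\begin{enumerate}
\item[(a)] the map $\xi\mapsto\pr{\xi,n}$ is continuous on the ordinal space
$\alpha$;
\item[(b)] if $\beta+1<\alpha$, then each neighborhood of $\pr{\beta+1,n}$
contains $\pr{\beta,k}$ for almost all $k\in D^\beta_n$.
\end{enumerate}
Make $X_1$ discrete, and at limits take the union of the earlier topologies as
a base. To pass from $X_\alpha$ to $X_{\alpha+1}$, apply Lemma \ref{lm:level}
with $y_n=\pr{\alpha,n}$ and the following sets $F_n$.

\smallskip\noindent
\textbf{Case 1.} $\alpha=\beta+1$. Take $F_n=\{\beta\}\times D^\beta_n$. Since
$L_\beta$ is closed and discrete in $X_\alpha$, the lemma applies, and compact
subsets of $X_\alpha$ meet $L_\beta$ in finite sets. This gives (b).

\smallskip\noindent
\textbf{Case 2.} $\alpha$ is a limit. Take
$F_n=[\alpha_n,\alpha)\times\{n\}$, where the ordinals $\alpha_n<\alpha$
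increase to $\alpha$. Given $\pr{\beta,m}\in X_\alpha$, remove from the open
set $X_{\beta+1}$ the finitely many sets $[0,\beta]\times\{n\}$ with $n\ne m$
and $\alpha_n\le\beta$. They are compact by (a), so what remains is a
neighborhood of $\pr{\beta,m}$, and it misses every $F_n$ with $n\ne m$. Thus
the lemma applies. Each compact subset of $X_\alpha$ lies in some $X_\beta$
with $\beta<\alpha$, so (a) is preserved.

\smallskip
Let $X=X_{\oo}$. Each point has a countable compact neighborhood, so $X$ is
first countable. A point of least level in a subspace is isolated there, so $X$
is scattered.

\emph{An uncountable open set meets every level $L_\beta$.} Indeed, take the
least $\alpha\ge\beta$ such that it meets $L_\alpha$. If $\alpha>\beta$, then
(a) or (b) contradicts the minimality of $\alpha$.

Now let $U$ and $V$ be uncountable open sets. By (a), each set
$Z_k=\{\xi:\pr{\xi,k}\notin U\}$ is closed in $\oo$. A countable intersection
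of clubs is a club, so uncountably many limit ordinals $\delta$ lie in every
unbounded $Z_k$ and above every bounded $Z_k$. For such a $\delta$ and every
$k$,
\begin{equation}\tag{$*$}
\pr{\delta,k}\in U\quad\text{implies}\quad\pr{\delta+1,k}\in U.
\end{equation}
Pick $\pr{\delta+1,n}\in U$ and $\pr{\delta+2,m}\in V$. By (b), almost all $k$
in the infinite set $A_n\cap B_m$ satisfy $\pr{\delta,k}\in U$ and
$\pr{\delta+1,k}\in V$. By $(*)$, $U\cap V$ meets $L_{\delta+1}$. Hence
$U\cap V$ is uncountable.

Finally, an uncountable open subset of the one-point compactification has an
uncountable open trace on $X$, so this space is strongly $P_2$ too.
\end{proof}

\section{$\Psi$-like examples}\label{sc:psi}

\begin{theorem}\label{tm:ma}
Under $\MA_{\oo}(\sigma\text{-linked})$ every $\Psi$-like $P_3$ space is
countable.
\end{theorem}

We deduce this from a statement about colorings.

\begin{theorem}\label{tm:color}
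Assume $\MA_\kappa(\sigma\text{-linked})$, where $\kappa$ is infinite. Let
$\acal\subseteq[\omega]^\omega$ be an almost disjoint family of size $\kappa$
and let $c:\acal\to3$. Then there is $f:\omega\to3$ such that, for each
$A\in\acal$, we have $f(k)\ne c(A)$ for almost all $k\in A$.
\end{theorem}

\begin{proof}
A condition is a pair $\pr{s,\fcal}$, where $s\in3^{<\omega}$, the family
$\fcal\subseteq\acal$ is finite, and each $k\ge|s|$ lies in at most one member
of $\fcal$. Put $\pr{t,\hcal}\le\pr{s,\fcal}$ if $t\supseteq s$,
$\hcal\supseteq\fcal$, and $t(k)\ne c(A)$ whenever $k\in A\in\fcal$ and
$|s|\le k<|t|$.

Let $\pr{s,\fcal}$ and $\pr{s,\fcal'}$ be conditions, and let
$\hcal\subseteq\acal$ be a finite family containing $\fcal\cup\fcal'$. Take any
$m\ge|s|$ so large that distinct members of $\hcal$ meet only below $m$. Each
$k\in[|s|,m)$ lies in at most two members of $\fcal\cup\fcal'$, so we can
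choose $t(k)<3$ different from their colors. This extends $s$ to a sequence
$t\in3^m$ such that $\pr{t,\hcal}$ lies below both conditions.

Thus the poset is $\sigma$-linked. The case $\fcal=\fcal'$ shows that
$\{\pr{t,\hcal}:A\in\hcal,\ |t|\ge n\}$ is dense for all $A\in\acal$ and
$n<\omega$. Take a filter meeting these sets, and let $f$ be the union of its
first coordinates. If $\pr{s,\fcal}$ is in the filter and $A\in\fcal$, then
$f(k)\ne c(A)$ for all $k\in A\setminus|s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ma}]
If $\acal$ is uncountable, choose disjoint subfamilies
$\acal_0,\acal_1,\acal_2$ of size $\oo$. Apply Theorem \ref{tm:color} to their
union, giving the members of $\acal_i$ color $i$. The three sets
$\acal_i\cup\{k:f(k)\ne i\}$ are open in $X[\acal]$ and uncountable, and they
have no common point.
\end{proof}

\begin{remark}
In \cite[Theorem 3.2]{JNSS} the fibers of $c$ have size $\kappa$ and those of
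$f$ are infinite. To arrange the latter, take distinct $E_0,E_1,E_2\in\acal$
with $c(E_i)\ne i$, and reset $f$ to $i$ on
$E_i\setminus\bigcup_{j\ne i}E_j$.
\end{remark}

For the other half of (iii) we follow \cite[Section 3]{JNSS}.

\begin{theorem}\label{tm:hechler}
If $\kappa$ is infinite and $\kappa^\omega=\kappa$, then in some ccc extension
$2^\omega=\kappa$ and there is a $\Psi$-like $P_{<\omega}$ space of size
$\kappa$.
\end{theorem}

\begin{proof}
A condition is a function $p:F_p\times n_p\to2$, with $F_p\subseteq\kappa$
finite and nonempty and $0<n_p<\omega$. Put $q\le p$ if $q\supseteq p$ and, for
each $k\in[n_p,n_q)$, at most one $\alpha\in F_p$ has $q(\alpha,k)=1$. Any
$\oo$-sequence of conditions has an uncountable subsequence in which $n_p$ is
constant, the $F_p$ form a $\Delta$-system, and the conditions agree over its
root. The union of two such conditions extends both, so the poset is ccc. For a
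generic filter $G$, the sets
\[
A_\alpha=\{k:\exists p\in G\ \,p(\alpha,k)=1\}\qquad(\alpha<\kappa)
\]
are infinite and pairwise almost disjoint, by density. Together with a count of
nice names this gives $2^\omega=\kappa$. Let
$\acal=\{A_\alpha:\alpha<\kappa\}$.

If $U_0,\dots,U_{r-1}$ are uncountable open subsets of $X[\acal]$, then for
some $m$ all the sets $I_i=\{\alpha:A_\alpha\setminus m\subseteq U_i\}$ are
uncountable. So suppose that $p$ forces $\dot I_0,\dots,\dot I_{r-1}$ to be
uncountable subsets of $\kappa$, and that $n_p\ge m$. It suffices to find
$q\le p$, $k\ge m$ and ordinals $\alpha_i$ such that $q$ forces
$\alpha_i\in\dot I_i$ and $k\in\dot A_{\alpha_i}$ for all $i<r$.

By recursion on $\xi<\oo$ choose $p_\xi\le p$ and
$\alpha_{\xi,i}\in F_{p_\xi}$ for $i<r$, all these ordinals being distinct, so
that $p_\xi\Vdash\alpha_{\xi,i}\in\dot I_i$. Pass to a subsequence as above,
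with $n_{p_\xi}=k$, and discard the finitely many $\xi$ for which some
$\alpha_{\xi,i}$ is in the root. Take distinct remaining indices
$\xi_0,\dots,\xi_{r-1}$ and put $\alpha_i=\alpha_{\xi_i,i}$. Extend
$\bigcup_{i<r}p_{\xi_i}$ to $q$ with $n_q=k+1$ by letting $q(\alpha,k)=1$
exactly for $\alpha\in\{\alpha_0,\dots,\alpha_{r-1}\}$. Each $F_{p_{\xi_i}}$
contains only one of these ordinals. Hence $q\le p_{\xi_i}$ for every $i$, and
$q$ is as required.
\end{proof}

\section{First countable $P_2$ spaces in Cohen models}\label{sc:cohen}

\begin{theorem}\label{tm:cohen}
Let $V$ satisfy CH, and let $G$ be $\Fn(\lambda,2)$-generic over $V$ for any
$\lambda$. In $V[G]$ every first countable $P_2$ space has at most $\oo$
points.
\end{theorem}

We need two known facts. The separability in the first was noted in \cite{HJ}.

\begin{lemma}\label{lm:sep}
A $P_2$ space is separable, and at most one of its points has no countable
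neighborhood.
\end{lemma}

\begin{proof}
Two such points would have disjoint uncountable open neighborhoods. Now take a
maximal disjoint family of nonempty countable open sets. It is countable, as
otherwise we could split it into two uncountable subfamilies and take their
unions. Its union, together with the exceptional point if there is one, is
countable and dense.
\end{proof}

\begin{lemma}\label{lm:cohen}
Let $H$ be $\Fn(J,2)$-generic over a model $M$ of ZFC. In $M[H]$, every
$A\subseteq\omega$ has a countable family
$\wcal(A)\subseteq\mathcal P(\omega)\cap M$ of supersets such that each
$B\in\mathcal P(\omega)\cap M$ that misses $A$ also misses some
$W\in\wcal(A)$.
\end{lemma}

\begin{proof}
By the ccc, $A$ has a $Q$-name $\dot A$, where $Q=\Fn(J_0,2)$ for some
$J_0\subseteq J$ countable in $M$. Let $\wcal(A)$ consist of the sets
\[
W_p=\{k:p\nVdash_Q k\notin\dot A\}\qquad(p\in H\cap Q).
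\]
Each of them is in $M$ and contains $A$. If $B\in M$ misses $A$, then some
$p\in H\cap Q$ forces this, and $B$ misses $W_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cohen}]
In $V[G]$ let $X$ be an uncountable first countable $P_2$ space. By Lemma
\ref{lm:sep} we may assume that $\omega$ is a dense subset of $X$. For $x\in X$
let $A(x,n)$, $n<\omega$, be the traces on $\omega$ of the members of an open
neighborhood base at $x$.

Fix any $Y\subseteq X$ of size $\oo$. By the ccc there is $I\subseteq\lambda$
in $V$, of size at most $\oo$, such that $M=V[G\cap\Fn(I,2)]$ contains $A(y,m)$
for all $y\in Y$ and $m<\omega$. The model $M$ still satisfies CH, and $V[G]$
is an extension of $M$ by $\Fn(\lambda\setminus I,2)$. As
$|\mathcal P(\omega)\cap M|=\oo$, it is enough to show that
\emph{every $x\in X$ lies in a countable set of the form $\Int\overline W$ with
$W\in\mathcal P(\omega)\cap M$.}

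Consider the countable family $\wcal=\bigcup_n\wcal(A(x,n))$ given by Lemma
\ref{lm:cohen}. If $y\in Y\setminus\{x\}$, then some $A(y,m)$ misses some
$A(x,n)$, because $X$ is Hausdorff. Hence $A(y,m)$ misses some $W\in\wcal$, and
so $y\notin\overline W$. A single $W\in\wcal$ serves for uncountably many $y$.
Then $X\setminus\overline W$ is uncountable, so by $P_2$ the set
$\Int\overline W$ is countable. It contains $x$, since $W$ contains some
$A(x,n)$ and $\omega$ is dense.
\end{proof}

\begin{corollary}
It is consistent with an arbitrarily large continuum that no first countable
$P_2$ space and no compact $P_2$ space has more than $\oo$ points.
\end{corollary}

\begin{proof}
Use Theorem \ref{tm:cohen} with an infinite $\lambda=\lambda^\omega$, so that
$2^\omega=\lambda$ in $V[G]$. In a compact $P_2$ space, the points with a
countable neighborhood form an open subspace, which omits at most one point by
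Lemma \ref{lm:sep}. This subspace is $P_2$. It is locally compact and locally
countable, hence first countable, so Theorem \ref{tm:cohen} applies to it.
\end{proof}

This completes the proof of Theorem \ref{tm:main}.

\end{document}
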